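# Guaranteed Collider Signals of Higgs-portal Dark Matter near the Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal Higgs-portal dark matter survives just below half the Higgs mass. There the predicted invisible branching ratio $\mathcal B$ of the Higgs boson depends strongly on early kinetic decoupling, and existing forecasts rely on numerical solutions for chosen scattering rates. We derive closed-form lower bounds on $\mathcal B$ for any spin and any relic fraction. If dark matter thermalizes with itself and is lighter than 59.5 GeV, we prove that kinetic equilibrium gives the smallest signal among all elastic scattering histories. The projected FCC sensitivity then tests the scalar singlet up to 59.4 GeV, whatever its scattering rate on the plasma. Two further bounds apply to the full phase-space Boltzmann equation. One holds for every distribution that decreases with momentum, and the other for an arbitrary distribution with a finite number of collisions.

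## I. Introduction

The Higgs boson offers the simplest link between the Standard Model (SM) and dark matter. The minimal example is a stable real singlet scalar [1,2]. Han, Yang, Zhang and Zheng [3] studied its resonant mass region at hadron colliders. They found that a 100 TeV machine with 10 ab$^{-1}$ could exclude masses up to 57 GeV, and they expected the rest of the region to stay out of reach. Their calculation uses the standard relic abundance, which assumes kinetic equilibrium.

Binder et al. [4] later showed that this assumption fails near the resonance, where the abundance can change by an order of magnitude. The outcome depends on scattering off the QCD plasma, which is usually modelled by two prescriptions called A and B. With the LZ data [5], Escudero and Hambye [6] obtain lower mass limits of 59.2 GeV in kinetic equilibrium, 59.4 GeV for A and 60.2 GeV for B. Di Mauro et al. [7] combined collider, direct and indirect searches. Abe [8] computed the collider reach for a Majorana fermion.

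Most recently, Arcadi et al. [9] solved the phase-space equation for scalar, vector and Dirac dark matter without self-scattering. They observed that the standard treatment underestimates the abundance below the resonance. All these results are numerical, and each holds for a specified model and scattering rate.

In this paper we determine how small the collider signal can be when the scattering history is left free. Let dark matter have mass $m$ and $g$ internal states, and make up a fraction $\xi\le1$ of the observed density. With $p_*=(m_h^2/4-m^2)^{1/2}$, we show that

$$
\mathcal B\ \ge\ 3.38\times10^{-8}\,\frac{g^2}{C\,\xi}\left(\frac{p_*}{\rm GeV}\right)^3 . \tag{1}
$$

The constant $C$ is as follows.

- $C=3.71$ for a Maxwellian distribution with any temperature history, if $m\ge57$ GeV.
- $C=9$ for any isotropic distribution that is nonincreasing in momentum, with any scattering.
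- $C=4e(1+2\bar\nu)$ for an arbitrary distribution, where $\bar\nu$ bounds the mean number of elastic collisions per particle after $T=m/18$.

For Maxwellian dark matter with $m\le59.5$ GeV we also identify the optimal bound, which is attained in kinetic equilibrium.

The idea of deriving a minimal collider rate from the relic density goes back to Refs. [10,11]. The narrow-resonance thermal average is due to Refs. [12,13]. To our knowledge, the bounds out of kinetic equilibrium are new.

Sec. II gives the model and the assumptions. Sec. III derives the bounds, Sec. IV converts them into a mass reach, and Sec. V concludes.

## II. Model and constraints

### A. Model

In the conventions of Ref. [3], the singlet is described by

$$
\mathcal L=\mathcal L_{\rm SM}+\tfrac12(\partial s)^2-\tfrac12\mu_s^2s^2-\tfrac12\kappa_s s^2|H|^2-\tfrac12\lambda_s s^4 , \tag{2}
$$

and the invisible width is $\Gamma_{\rm inv}=\kappa_s^2v^2p_*/(16\pi m_h^2)$.

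We treat at the same time any particle with $g$ degenerate, equally populated states whose number changes only through the Higgs resonance. Thus $g=1$ for the singlet, 2 for a complex scalar or Majorana fermion, 3 for a real vector, and 4 for a Dirac fermion. Define

$$
\delta=m_h-2m,\qquad \mathcal B=\frac{\Gamma_{\rm inv}}{\Gamma_{\rm inv}+\Gamma_{\rm SM}},\qquad \Gamma=\mathcal B\,\Gamma_{\rm SM}.
$$

We take $m_h=125.2$ GeV, $\Gamma_{\rm SM}=4.1$ MeV and $53\le m\le62$ GeV, so that $\delta\gg\Gamma_{\rm SM}$.

In the narrow-width limit, the Breit–Wigner cross section averaged over internal states, times the Møller velocity, is

$$
\sigma v=\frac{8\pi^2\Gamma m_h^2}{g^2p_*EE'}\;\delta_D(Q-m_h^2), \tag{3}
$$

where $Q$ is the squared invariant mass of the pair. All bounds below are derived for Eq. (3) with classical statistics.

For the singlet, the omitted off-shell tail at threshold is $\sigma v\lesssim\pi\Gamma_{\rm inv}\Gamma_{\rm SM}m_h^2/(mp_*^5)$. From this we estimate its effect on our numbers at about 3% for $m=53$ GeV and below 1% between 55 and 62 GeV.

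### B. Constraints from the relic abundance

The distribution $f$ obeys

$$
(\partial_t-H\mathbf p\cdot\nabla_{\mathbf p})f=g\!\int\!\frac{d^3p'}{(2\pi)^3}\,\sigma v\,(f_{\rm eq}f'_{\rm eq}-ff')+C_{\rm el}[f]. \tag{4}
$$

Here $H$ is the Hubble rate and $f_{\rm eq}=e^{-E/T}$. The term $C_{\rm el}$ contains scattering on the plasma and self-scattering, and it conserves particle number.

Let $n$ be the number density, $\mathfrak s$ the entropy density, $Y=n/\mathfrak s$, and $k$ the average of $\sigma v$ over the actual distribution. Integrating Eq. (4) gives

$$
\dot Y=-\mathfrak s\,kY^2+\frac{2R(T)}{\mathfrak s},\qquad R(T)=\frac{\Gamma m_h^2T}{2\pi^2}K_1(m_h/T). \tag{5}
$$

A density $\Omega h^2=0.120\,\xi$ corresponds to $mY_\infty=4.36\times10^{-10}\,\xi$ GeV [4].

We assume the standard radiation era, with conserved entropy and an entropy degree-of-freedom count $h_{\rm eff}$ that is nondecreasing in $T$. Then $|\dot T|\le HT$ and $\mathfrak s\,dt=\sqrt{\pi/45}\,M_{\rm Pl}\,g_*^{1/2}|dT|$ [13]. For $T\le3.5$ GeV we adopt the upper values $h_{\rm eff}\le86.25$ and $g_*^{1/2}\le9.3$ for the SM equation of state [14]. They imply

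$$
\mathfrak s\le38\,T^3,\qquad \mathfrak s\,dt\le c_0|dT|,\qquad \mathfrak s/H\le c_0T,\qquad c_0=3.00\times10^{19}\ {\rm GeV}. \tag{6}
$$

By a *thermal relic* we mean a solution with

$$
Y(T_0)\ge Y_{\rm eq}(T_0),\qquad T_0=m/18 . \tag{7}
$$

This includes equilibrium at $T_0$ and any overabundance left by earlier decoupling. It excludes freeze-in.

We will use the standard remainder bounds for Bessel functions [15],

$$
K_1(x)\le\sqrt{\frac{\pi}{2x}}\,e^{-x}\Big(1+\frac{3}{8x}\Big),\qquad K_2(x)\ge\sqrt{\frac{\pi}{2x}}\,e^{-x}\Big(1+\frac{15}{8x}\Big). \tag{8}
$$

Since $n_{\rm eq}=gm^2TK_2(m/T)/2\pi^2$, Eqs. (6) and (8) give

$$
Y_{\rm eq}(m/18)\ge2.1\times10^{-9},\qquad Y_{\rm eq}(m/22)\ge5.2\times10^{-11}. \tag{9}
$$

In particular, $Y_\infty\le0.004\,Y(T_0)$.

Suppose that $k\le\hat k(T)$ below some temperature $T_1$. Dropping the positive source in Eq. (5) and integrating, we find

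$$
\frac1{Y_\infty}-\frac1{Y(T_1)}\le c_0\int_0^{T_1}\hat k\,dT . \tag{10}
$$

### C. Constraints from direct detection

For the singlet, the spin-independent cross section [2] can be expressed through the invisible width:

$$
\sigma_{\rm SI}=\frac{4f_N^2m_N^4\,\Gamma_{\rm inv}}{v^2m_h^2\,p_*(m+m_N)^2}\ \ge\ 4.93\times10^{-40}\,{\rm cm}^2\;\frac{\mathcal B\ {\rm GeV}^3}{p_*(m+m_N)^2}. \tag{11}
$$

We used $f_N=0.308$ and $m_N=0.938$ GeV [6], together with $v=246.2$ GeV. A lower bound on $\xi\mathcal B$ therefore also bounds the observable $\xi\sigma_{\rm SI}$. For a fermion with a pseudoscalar coupling, direct detection is ineffective [8,9], but the bounds on $\mathcal B$ still apply.

## III. Dark matter at hadron colliders

In vector boson fusion and in the mono-$Z$ channel, the Higgs boson is on shell and its decay products are unobserved. The signal is then $\mathcal B$ times a factor that does not depend on the dark matter mass or spin. It is therefore enough to bound $\mathcal B$, which we do in three regimes.

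### A. Self-thermalized dark matter

When self-scattering is much faster than annihilation, $f\propto e^{-E/\theta}$, with a temperature $\theta$ that may differ from $T$. For the singlet, $\sigma_{\rm self}=9\lambda_s^2/(8\pi m^2)$, while $k\sim10^{-8}\,{\rm GeV}^{-2}$ at $\xi=1$. The ratio of the two rates is roughly $5\times10^3\lambda_s^2$, so this limit describes $\lambda_s\gtrsim0.1$.

Detailed balance gives $k(\theta)=2R(\theta)/n_{\rm eq}(\theta)^2$. The mean energies of a particle and of an annihilating pair are

$$
\epsilon(\theta)=m\frac{K_1(m/\theta)}{K_2(m/\theta)}+3\theta,\qquad \epsilon_h(\theta)=m_h\frac{K_2(m_h/\theta)}{K_1(m_h/\theta)} .
$$

Self-scattering conserves energy. The energy moment of Eq. (4), combined with Eq. (5), therefore reads

$$
\epsilon'(\theta)\,\dot\theta=-3H\theta+q(\theta,t)-\frac{k(\theta)n}{2}\big[\epsilon_h(\theta)-2\epsilon(\theta)\big]+\frac{R(T)}{n}\big[\epsilon_h(T)-2\epsilon(\theta)\big]. \tag{12}
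$$

Equations (5) and (12) are the coupled system of Ref. [4], written for the energy moment. The function $q$ is the heat gained from the plasma per particle and unit time, and it carries the whole uncertainty of the scattering rate. We require only that it be Lipschitz in $\theta$ and vanish at $\theta=T$.

**Statement 1.** *Let $m\le59.5$ GeV, and consider a thermal relic with $\theta(T_0)\le T_0$. For every $q$, the abundance is at least that of the kinetic-equilibrium solution with the same $\Gamma$ and $Y(T_0)$. Increasing $q$ on $\theta\le T$ can only lower the abundance.*

The initial conditions include the usual choice of full equilibrium at $T_0$. Near the bound found below, the annihilation rate at $T_0$ is of order $10^3H$ or larger.

*Derivation.* Since $\epsilon=\theta^2\,d\ln n_{\rm eq}/d\theta$ and $\epsilon_h=\theta^2\,d\ln R/d\theta$,

$$
\frac{d\ln k}{d\theta}=\frac{\epsilon_h-2\epsilon}{\theta^2}. \tag{13}
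$$

The same combination appears in Eq. (12). Annihilation thus always moves $\theta$ in the direction that reduces $k$.

Equation (8) gives

$$
\epsilon\le m+\tfrac32\theta+\frac{45\theta^2}{16m},\qquad \epsilon_h\ge m_h+\tfrac32\theta-\frac{9\theta^2}{16m_h}.
$$

For $\theta\le T_0$ and $m\le59.5$ GeV it follows that

$$
\epsilon_h-2\epsilon\ \ge\ \delta-\tfrac32\theta-\frac{6\theta^2}{m}\ \ge\ \delta-0.102\,m\ >\ 0 . \tag{14}
$$

Hence $k$ increases on $(0,T_0]$.

Now consider the two boundaries of the region $\{\theta\le T,\ Y\ge Y_{\rm eq}\}$.

On $Y=Y_{\rm eq}$ we have $\dot Y=\mathfrak sY_{\rm eq}^2[k(T)-k(\theta)]\ge0$, whereas $\dot Y_{\rm eq}<0$.

On $\theta=T$ we have $q=0$, and the last two terms of Eq. (12) sum to

$$
-\frac{k}{2n}(n^2-n_{\rm eq}^2)(\epsilon_h-2\epsilon)\le0 .
$$

The heat capacity of a massive classical gas satisfies $\epsilon'<3$. Therefore $\dot\theta<-HT\le\dot T$.

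The flow points strictly inward on both boundaries, so the solution stays in the region. There $k(\theta)\le k(T)$, and

$$
\dot Y\ge-\mathfrak s\,k(T)\,(Y^2-Y_{\rm eq}^2).
$$

With equality, this is the kinetic-equilibrium equation. Comparison of scalar differential equations proves the first claim. The bound is optimal, because it is approached for $q=\gamma(T-\theta)$ as $\gamma\to\infty$.

For the second claim, note that $\dot Y$ decreases with $\theta$ inside the region. Also $\dot\theta$ decreases with $Y$, since $\epsilon_h(T)\ge\epsilon_h(\theta)>2\epsilon(\theta)$ makes both brackets in Eq. (12) positive. The system is therefore cooperative in the variables $(-Y,\theta)$. Kamke's theorem [16] states that, in a cooperative system, raising the right-hand side raises every component of the solution. A larger $q$ thus gives a smaller $Y$. ∎

To obtain an explicit bound, we use Eq. (8) and the inequality $(1+15u/8)^2\ge(1+3u/16)(1+7u/2)$ with $u=\theta/m$:

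$$
k(\theta)\le\frac{2\Gamma}{g^2}\Big(\frac{2\pi m_h}{m^2\theta}\Big)^{3/2}\frac{e^{-\delta/\theta}}{1+7\theta/2m}. \tag{15}
$$

Set $T_1=m/22$ and $z=\delta/T_1$. By convexity, $(1+7T/2m)^{-1}\le1-7T/(51T_1)$ on $[0,T_1]$. The resulting integral is

$$
\int_0^{T_1}\frac{e^{-\delta/T}}{T^{3/2}}\Big(1-\frac{7T}{51T_1}\Big)dT=\sqrt{\frac\pi\delta}\;J(z),
$$

$$
J(z)=\Big(1+\frac{14z}{51}\Big){\rm erfc}\sqrt z-\frac{14}{51}\sqrt{\frac z\pi}\,e^{-z}.
$$

We have shown that $k(\theta)\le k(T)$ and $Y(T_1)\ge Y_{\rm eq}(T_1)$. Equations (9) and (10) then give, with masses in GeV,

$$
\mathcal B\ \ge\ \frac{g^2}{\xi}\;\frac{m^3(m-8.4)\sqrt\delta}{4.2\times10^{12}\;J(22\delta/m)},\qquad m\le59.5 . \tag{16}
$$

The numerical denominator is $2\sqrt\pi\,(2\pi m_h)^{3/2}c_0\Gamma_{\rm SM}\times4.36\times10^{-10}$, rounded up.

Closer to threshold, cooling can enhance annihilation. We then maximize over $\theta$ instead.

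**Statement 2.** *For $m\ge57$ GeV and any history $\theta(t)$, a thermal relic satisfies Eq. (1) with $C=3.71$.*

*Derivation.* Put $d=\delta/m\le0.2$. Using $p_*^2=\delta(m_h+2m)/4$, Eq. (15) becomes

$$
k\le\frac{\pi^2\Gamma}{g^2p_*^3}\;\frac{2}{\pi^2}\Big(\frac{6\pi}{e}\Big)^{3/2}\frac{P(d)\,\psi(\delta/\theta)}{1+7\theta/2m},
$$

where

$$
P(d)=\big[(1+d/2)(1+d/4)\big]^{3/2},\qquad \psi(u)=(2u/3)^{3/2}e^{3/2-u}\le1 .
$$

The function $P$ is convex and $P(0.2)<1.25$, so $P\le1+1.25d$. If $\theta\ge0.4\delta$, the denominator is at least $1+1.4d\ge P$. If $\theta<0.4\delta$, then $\psi<0.8$ and $P\psi<1$. Since $2\pi^{-2}(6\pi/e)^{3/2}<3.71$, we obtain

$$
k\le C\,\frac{\pi^2\Gamma}{g^2p_*^3} \tag{17}
$$

with $C=3.71$.

Whenever Eq. (17) holds below $T_0$, Eq. (10) with $T_1=T_0$ yields

$$
\mathcal B\ \ge\ \frac{0.996\,g^2p_*^3}{C\pi^2c_0T_0Y_\infty\Gamma_{\rm SM}} . \tag{18}
$$

Inserting the numerical values gives Eq. (1). ∎

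### B. Decreasing momentum distributions

Without fast self-scattering, the resonance distorts the shape of $f$. The next bound allows for this.

**Statement 3.** *Every isotropic $f$ that is nonincreasing in $|\mathbf p|$ satisfies Eq. (17) with $C=9$. If a thermal relic has this property below $T_0$, Eq. (1) holds with $C=9$ for any $C_{\rm el}$.*

*Derivation.* Write $p=m\sinh y$, and define $a$ by $\cosh(a/2)=m_h/2m$. Then $\sinh a=p_*m_h/m^2$. The angular average of Eq. (3) is

$$
\overline{\sigma v}=\frac{2\pi^2\Gamma m_h^2}{g^2p_*\,pE\,p'E'}\quad\text{for }|a-y|\le y'\le a+y,
$$

and it vanishes otherwise.

A nonincreasing distribution is a positive mixture of uniformly filled balls $y\le r$ in momentum space. Take two such balls with $r\le r'$, and set $S=\sinh r$ and $\tau=\sinh r'/\sinh a$. Integrating over $y'$ gives their mutual average

$$
k(r,r')=\frac{12\pi^2\Gamma}{g^2p_*^3}\,\beta,\qquad \beta=\frac{3}{\tau^3S^3}\int_0^r\phi(y)\sinh^2y\,dy,
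$$

$$
\phi(y)=\min\Big\{1,\ \frac{[\cosh r'-\cosh(a-y)]_+}{2\sinh a\,\sinh y}\Big\}.
$$

We use $\int_0^r\sinh^2y\,dy\le S^3/3$ and $\int_0^r\sinh y\,dy\le S^2/2$. There are three cases.

(i) If $r'\le a/2$, no pair reaches the resonance and $\beta=0$.

(ii) If $a/2<r'\le a$, then $0.4<m/m_h<\tau\le1$. Let

$$
b=(\cosh^2a-\cosh^2r')^{1/2}=\sqrt{1-\tau^2}\,\sinh a .
$$

For all $y$ we have $\cosh a\cosh y-b\sinh y\ge(\cosh^2a-b^2)^{1/2}=\cosh r'$. This gives $\phi\le(1-\sqrt{1-\tau^2})/2$, and hence

$$
\beta\le\frac{1}{2\tau(1+\sqrt{1-\tau^2})}\le\frac23 .
$$

The last step holds because the denominator is concave and exceeds $3/2$ at both $\tau=0.4$ and $\tau=1$.

(iii) If $r'>a$, then $\beta\le\tau^{-3}\le1$. Suppose in addition that $r>a/2$. We then have

$$
\phi\le\frac12+\frac{\cosh r'-\cosh a}{2\sinh a\sinh y},\qquad \cosh r'-\cosh a\le\frac{(\tau^2-1)\sinh^2a}{2\cosh a},\qquad S\ge\frac{\sinh a}{2\cosh a}.
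$$

Together these give $\beta\le(3\tau^2-1)/(4\tau^3)\le1/2$.

Call a ball large if its radius exceeds $a/2$. We have found $\beta=0$ for two small balls, $\beta\le1$ for a small and a large one, and $\beta\le2/3$ for two large ones. If large balls contain a fraction $w$ of the particles, then

$$
\langle\beta\rangle\le2w(1-w)+\tfrac23w^2\le\tfrac34 .
$$

This proves Eq. (17) with $C=9$, and Eq. (18) follows as before. ∎

The constant in this cross-section bound is close to optimal. In the nonrelativistic limit, mix particles at rest with a ball of radius just above $a$. Then $\langle\beta\rangle=2w(1-w)+5w^2/16$, whose maximum corresponds to $C=64/9\simeq7.1$.

### C. Arbitrary momentum distributions

We now drop every assumption on the shape of $f$, including isotropy. Let $C_{\rm el}$ describe collisions whose total rate per particle is at most $\nu(t)$ at all momenta. Set $\bar\nu=\int_{t_0}^\infty\nu\,dt$, where $t_0$ is the time at $T_0$.

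**Statement 4.** *Every thermal relic solving Eq. (4) satisfies Eq. (1) with $C=4e(1+2\bar\nu)$.*

*Derivation.* The key fact is that a freely moving pair passes through the resonance at most once, as in a Landau–Zener level crossing. With $\dot{\mathbf p}=-H\mathbf p$ and $Q=2m^2+2(EE'-\mathbf p\cdot\mathbf p')$,

$$
\dot Q=-2HEE'\,|\mathbf v-\mathbf v'|^2\le0 .
$$

At $Q=m_h^2$,

$$
E^2E'^2|\mathbf v-\mathbf v'|^2\ \ge\ E^2E'^2\big(|\mathbf v-\mathbf v'|^2-|\mathbf v\times\mathbf v'|^2\big)=m_h^2p_*^2 .
$$

Equations (3) and (6) then imply, for any free flight at temperatures below $T$,

$$
\int\mathfrak s\,\sigma v\,dt\ \le\ \ell(T)\equiv\frac{4\pi^2\Gamma c_0T}{g^2p_*^3}. \tag{19}
$$

Fix a solution $f$. Insert it for the partner particle in the annihilation term and in the self-scattering term. Equation (4) becomes a linear equation for particles that are created, redshift, jump in momentum, and are removed at the rate

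$$
L(\mathbf p,t)=g\int\frac{d^3p'}{(2\pi)^3}\,\sigma v\,f(\mathbf p',t).
$$

Choose a time $t\ge t_0$. Let $\mu$ be the measure, per unit entropy, on the trajectories $\omega$ of all particles present at $t$ or created later, with removal switched off. Its total weight is

$$
M(t)=Y(t)+\int_t^\infty\frac{2R}{\mathfrak s}\,dt' .
$$

Weighting each trajectory by its survival probability gives

$$
Y_\infty=\int d\mu(\omega)\,\exp\Big(-\int_\omega L\,dt'\Big).
$$

The true distribution is at most the one obtained without removal. Two trajectories with $N_\omega$ and $N_{\omega'}$ collisions share at most $1+N_\omega+N_{\omega'}$ free flights. Equation (19) therefore gives

$$
\int_\omega L\,dt'\le\ell(T_0)\int d\mu(\omega')\,(1+N_\omega+N_{\omega'}).
$$

The mean of $N_\omega$ under $\mu/M$ is at most $\bar\nu$. By Jensen's inequality,

$$
Y_\infty\ \ge\ M(t)\,\exp\big[-(1+2\bar\nu)\,\ell(T_0)\,M(t)\big]. \tag{20}
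$$

The function $M$ is continuous and tends to $Y_\infty$. By Eqs. (7) and (9), it starts above $eY_\infty$. We may thus choose $t$ so that $M(t)=eY_\infty$. Equation (20) then requires

$$
e\,(1+2\bar\nu)\,\ell(T_0)\,Y_\infty\ge1,
$$

which implies Eq. (18) with $C=4e(1+2\bar\nu)$. ∎

## IV. Results

Table I lists the bounds. The entries are evaluations of Eqs. (1), (11) and (16), rounded down. No simulation is involved.

**Table I.** Lower bounds on $\xi\mathcal B/g^2$. The self-thermalized column uses Eq. (16) up to 59.4 GeV and Statement 2 above that mass. The last column is the corresponding lower bound on $\xi\sigma_{\rm SI}$ for the self-thermalized singlet.

| $m$ [GeV] | $J$ | Self-thermalized | Decreasing $f$ | Any $f$, $\bar\nu=0$ | $\xi\sigma_{\rm SI}$ [cm$^2$] |
|---|---|---|---|---|---|
| 53 | $5.73\times10^{-5}$ | $0.12$ | $1.3\times10^{-4}$ | $1.1\times10^{-4}$ | $6.1\times10^{-46}$ |
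| 55 | $4.29\times10^{-4}$ | $1.6\times10^{-2}$ | $1.0\times10^{-4}$ | $8.3\times10^{-5}$ | $8.8\times10^{-47}$ |
| 57 | $2.90\times10^{-3}$ | $2.4\times10^{-3}$ | $6.5\times10^{-5}$ | $5.3\times10^{-5}$ | $1.4\times10^{-47}$ |
| 58.6 | $1.268\times10^{-2}$ | $5.3\times10^{-4}$ | $4.0\times10^{-5}$ | $3.3\times10^{-5}$ | $3.3\times10^{-48}$ |
| 59.4 | $2.634\times10^{-2}$ | $2.4\times10^{-4}$ | $2.8\times10^{-5}$ | $2.3\times10^{-5}$ | $1.6\times10^{-48}$ |
| 60 | – | $5.1\times10^{-5}$ | $2.1\times10^{-5}$ | $1.7\times10^{-5}$ | $3.8\times10^{-49}$ |
| 61 | – | $2.5\times10^{-5}$ | $1.0\times10^{-5}$ | $8.6\times10^{-6}$ | $2.3\times10^{-49}$ |
| 62 | – | $5.8\times10^{-6}$ | $2.4\times10^{-6}$ | $2.0\times10^{-6}$ | $8.4\times10^{-50}$ |

The projected 95% CL limits on $\mathcal B$ are $5.2\times10^{-4}$ at FCC-ee [17] and $2.4\times10^{-4}$ for the full FCC programme, including the 100 TeV hadron collider [18]. For every scattering history, FCC-ee therefore tests the self-thermalized singlet up to 58.6 GeV. Table II gives the reach of the full programme.

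**Table II.** Mass in GeV up to which $\mathcal B\ge2.4\times10^{-4}$ is guaranteed, starting from 53 GeV. A dash means that the bound stays below this sensitivity.

| Candidate | $g^2/\xi$ at least | Self-thermalized | Decreasing $f$ | Any $f$, $\bar\nu=0$ |
|---|---|---|---|---|
| Real scalar | 1 | 59.4 | – | – |
| Complex scalar or Majorana fermion | 4 | 59.7 | 57.3 | 56.5 |
| Real vector | 9 | 60.9 | 59.5 | 59.1 |
| Real scalar with $\xi\le0.1$ | 10 | 61.0 | 59.7 | 59.3 |
| Dirac fermion | 16 | 61.4 | 60.5 | 60.2 |

The increase of the singlet reach from 57 GeV [3] to 59.4 GeV uses the improved sensitivity of Ref. [18]. Our contribution is to show that no choice of scattering rate on the plasma can reduce this reach.

Statement 1 also strengthens the existing numerical results for self-thermalized dark matter with $m\le59.5$ GeV.

1. The ordering observed for particular rates in Ref. [9], with the true abundance above the standard one, holds in this regime for every rate and every spin.
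2. The abundance is monotone in the heating rate. Any two prescriptions that enclose the true rate therefore enclose the true abundance.
3. The kinetic-equilibrium LZ limit $m>59.2$ GeV [6] holds for every heating rate. It is the strongest LZ limit with this property, since the kinetic-equilibrium abundance can be approached. The guaranteed FCC reach lies beyond it.

A null collider search also limits the relic fraction. For example, $\mathcal B<2.4\times10^{-4}$ would force a self-thermalized thermal singlet of mass 61 GeV to make up more than 10% of the dark matter.

## V. Conclusion

We have derived lower bounds on the invisible Higgs branching ratio of a resonant thermal relic that hold over whole classes of scattering histories. For self-thermalized dark matter below 59.5 GeV, kinetic equilibrium is exactly the least favourable case for a collider. The FCC is then guaranteed to test the singlet up to 59.4 GeV. The bound for arbitrary dark temperatures extends the reach to 60.9 GeV for a vector and 61.4 GeV for a Dirac fermion. A floor proportional to $g^2p_*^3/\xi$ persists for non-thermal distributions.

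These results do not close the resonant window. For a fully specified model and scattering rate, a numerical solution gives a sharper prediction than our bounds. For a real singlet with $\xi=1$, the two non-Maxwellian bounds lie below the FCC sensitivity. The bounds are also weak when collisions are numerous and the distribution nevertheless fails to decrease with momentum. Extending Statement 1 to the full phase-space equation remains open.
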